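\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\let\emptyset\varnothing

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P_{\mu_N}}
\newcommand{\E}{\mathbb E_{\mu_N}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{An elementary proof of the hydrodynamic limit\\ for the ABC model with slow/fast boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the weakly asymmetric ABC model on $\{1,\dots,N-1\}$, coupled at both ends to slow or fast reservoirs. Gon\c{c}alves, Misturini and Occelli showed by the entropy method that, in the diffusive time scale, its densities converge to the solution of a nonlinear parabolic system with Dirichlet or Robin boundary conditions. We give a short, self-contained proof of their theorem which uses no entropy, reference measure or Dirichlet form. Its probabilistic part is Dynkin's formula, applied to one linear and one quadratic function of the configuration. Its analytic part is one energy inequality, which gives both the regularity and the uniqueness of the limit. The proof also removes the restriction $\tilde\beta<4/3$ in the critical regime.
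\end{abstract}

\section{Introduction}

In the ABC model of Evans, Kafri, Koduvely and Mukamel \cite{EKKM}, each site of a one-dimensional lattice carries a particle of one of three species, and neighbours exchange places at rates that favour a cyclic order of the species. Clincy, Derrida and Evans \cite{CDE} found a phase transition when the bias is of order $\beta/N$, where $N$ is the size of the system, and the phase diagram on a closed interval was studied in \cite{ACLMMS}. With this weak bias, and in the diffusive time scale, the densities are governed by
\begin{equation}\label{eq:pde}
\partial_t\rho^\alpha=\Delta\rho^\alpha+\beta\nabla\big[\rho^\alpha(\rho^{\alpha+1}-\rho^{\alpha+2})\big],
\end{equation}
where the species $\alpha$ is counted modulo $3$.

Gon\c{c}alves, Misturini and Occelli \cite{GMO} coupled the model to reservoirs whose strength is a power of $N$, as had been done for the symmetric exclusion process in \cite{BMNS}. They derived \eqref{eq:pde} with Dirichlet conditions for strong reservoirs and Robin conditions for weak ones. Their proof, the only one we know of, follows the entropy method of \cite{GPV}. As the invariant measure is unknown, it starts from entropy and Dirichlet form estimates relative to a product measure. With the Feynman--Kac formula, these lead to three replacement lemmas and a microscopic energy estimate. Uniqueness for the limit equation is treated by two different arguments. The second needs the boundary asymmetry to satisfy $\tilde\beta<4/3$, and it relies on a regularization that is not carried out there. (We refer throughout to the arXiv version of \cite{GMO}.)

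Here we prove the same theorem by more direct means. There are three simplifications.
\begin{itemize}
\item The nonlinearity in \eqref{eq:pde} is a quadratic form $J$. Apply the symmetric part of the generator to $J(S)$, where $S$ counts the particles of each species in a block of $\ell$ sites. Up to a discrete Laplacian, the result is the difference between products of occupation variables at distance $\ell$ and at distance $1$. This exact identity (Lemma~\ref{lem:identity}) turns the replacement lemma in the bulk into an application of Dynkin's formula, in which the reservoirs play no role.
\item The $\cH^1$ regularity of the limit, and its boundary values in the Robin case, need no estimate on the particle system. They follow from the integral identity that the limit satisfies. The inequality that gives the regularity also gives uniqueness, for all the boundary conditions at once.
\item We pass to the limit along single trajectories. The Arzel\`a--Ascoli theorem then takes the place of weak convergence of measures on Skorohod space.
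\end{itemize}
At no extra cost, the convergence is uniform in time, and the conditions $\tilde\beta<4/3$ and $\theta\ge1$ of \cite{GMO} disappear.

The idea of controlling a local pair interaction by applying the generator to a two-particle functional is not new. The closest precedent we know is the proof of the Stosszahlansatz for coagulating Brownian particles by Hammond and Rezakhanlou \cite{HR}, where pairs in contact are also compared with pairs at a small macroscopic distance. Our identity can be read as a lattice Tanaka formula, in the spirit of Sznitman's derivation of Burgers' equation through local times \cite{Sz}. For the equilibrium fluctuations of symmetric exclusion, nearest-neighbour products are obtained from a quadratic field in \cite{Ja}. The computation in Section~\ref{sec:dynkin} is that of \cite{GMO} on a slightly different grid. Our energy inequality is the classical Galerkin estimate for parabolic equations \cite[Section 7.1]{Ev}, and sine and cosine expansions, in a weaker norm, are already used for uniqueness in \cite{GMO}. Entropy has been avoided in other ways for related models: by the microscopic Cole--Hopf transformation when there is one species \cite{Ga}, and by duality when the bulk is symmetric \cite{Er}. No result of these works is used below.

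Our argument exploits two features of the model: the current is quadratic, and the symmetric part of the dynamics is the stirring process. It is not a substitute for the entropy method in general, and we do not address the questions on hydrostatics and fluctuations raised in \cite{GMO}.

The paper is organized as follows. Section~\ref{sec:model} contains the model and the theorem. In Section~\ref{sec:dynkin} we write Dynkin's formula for the density. Sections~\ref{sec:compact} and~\ref{sec:charac} extract limit points and identify them, which proves the theorem. They rely on the lemmas of Section~\ref{sec:RL} and on the uniqueness result of Appendix~\ref{sec:unique}, whose proofs do not use Sections~\ref{sec:compact} and~\ref{sec:charac}.

\section{The ABC model with slow/fast boundary}\label{sec:model}

The species are $A,B,\emptyset$, and $\alpha\pm1$ denotes the successor or predecessor of $\alpha$ in this cyclic order. Vectors of $\R^3$ are indexed by the species, and $|\cdot|$ is the Euclidean norm. Fix $T>0$, $\beta,\tilde\beta>0$, real numbers $\theta\ge\delta$, and two probability vectors $r,\tilde r\in\R^3$ with positive entries. If $\theta=\delta$, assume $\tilde\beta<2$. The rates below are then positive for large $N$, and we consider only such $N$.

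Let $\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{A,B,\emptyset\}^{\Lambda_N}$. For $\eta\in\Omega_N$, let $\xi_x=\xi_x(\eta)\in\R^3$ be the vector with entries $\xi^\alpha_x=\mathbf 1\{\eta(x)=\alpha\}$. We set $\xi_x=0$ for $x\notin\Lambda_N$. Write $\eta^{x,x+1}$ for $\eta$ with the contents of $x$ and $x+1$ exchanged, and $\eta^{x,\pm}$ for $\eta$ with $\eta(x)$ changed to $\eta(x)\pm1$. The generator is $\cL_N=\cL^L_N+\cL^B_N+\cL^R_N$, where
\begin{align*}
\cL_N^Bf(\eta)&=\sum_{x=1}^{N-2}c_{x,x+1}(\eta)\,[f(\eta^{x,x+1})-f(\eta)],\\
\cL_N^Lf(\eta)&=\sum_{\pm}\Big(\frac1{N^\delta}\pm\frac{\tilde\beta}{2N^\theta}\Big)\,r_{\eta(1)\pm1}\,[f(\eta^{1,\pm})-f(\eta)],\\
\cL_N^Rf(\eta)&=\sum_{\pm}\Big(\frac1{N^\delta}\mp\frac{\tilde\beta}{2N^\theta}\Big)\,\tilde r_{\eta(N-1)\pm1}\,[f(\eta^{N-1,\pm})-f(\eta)].
\end{align*}
Here $c_{x,x+1}(\eta)=1\mp\frac\beta{2N}$ if $\eta(x+1)=\eta(x)\pm1$. If $\eta(x+1)=\eta(x)$ the rate is irrelevant, and we set it to $1$.

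\subsection{Hydrodynamic equations}

Define a symmetric bilinear map $J:\R^3\times\R^3\to\R^3$ and its quadratic form by
\[
J^\alpha(a,b)=\tfrac12\big[a^\alpha(b^{\alpha+1}-b^{\alpha+2})+b^\alpha(a^{\alpha+1}-a^{\alpha+2})\big],\qquad J(a)=J(a,a).
\]
Then \eqref{eq:pde} reads $\partial_t\rho=\Delta\rho+\beta\nabla J(\rho)$.

We write $\la v,\phi\ra=\int_0^1v\phi\,du$, which is a vector when $v$ is $\R^3$-valued. Test functions are always scalar. The norm of $L^2=L^2(0,1)$ is $\|\cdot\|$. The Sobolev space $\cH^1=\cH^1(0,1)$ has norm $\|v\|_{\cH^1}^2=\|v\|^2+\|\nabla v\|^2$. Its elements are identified with their continuous versions, and $\cH^1_0$ consists of those that vanish at $0$ and $1$. The same notation is used for $\R^3$-valued functions. Integrating $|v(u)|^2\le|v(u')|^2+2\|v\|\|\nabla v\|$ over $u'$ gives
\begin{equation}\label{eq:sup}
\|v\|_\infty^2\le3\,\|v\|\,\|v\|_{\cH^1}.
\end{equation}

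Fix a measurable initial profile $\mathfrak g:[0,1]\to[0,1]^3$ whose entries add up to $1$. The next two definitions are those of \cite{GMO}, in vector notation.

\begin{defin}\label{def:dir}
A measurable function $\rho:[0,T]\times[0,1]\to[0,1]^3$ is a \emph{weak solution of the Dirichlet problem} if
\begin{itemize}
\item[\bf D1.] $\rho\in L^2(0,T;\cH^1)$;
\item[\bf D2.] $\rho_t(0)=r$ and $\rho_t(1)=\tilde r$ for a.e.\ $t$;
\item[\bf D3.] for all $t\in[0,T]$ and $\phi\in C^2_c(0,1)$,
\[
\la\rho_t-\mathfrak g,\phi\ra=\int_0^t\big[\la\rho_s,\Delta\phi\ra-\beta\la J(\rho_s),\nabla\phi\ra\big]\,ds .
\]
\end{itemize}
\end{defin}

Given $\kappa_1,\kappa_2\in\R$, the inflows from the two reservoirs are the affine maps
\[
q_0(a)=\kappa_2(r-a)+\kappa_1h_r(a),\qquad q_1(b)=\kappa_2(\tilde r-b)-\kappa_1h_{\tilde r}(b),
\]
where $h_r^\alpha(a)=(2r_{\alpha+2}-1)a^\alpha-2r_\alpha a^{\alpha+1}+r_\alpha$. The Robin conditions say that $\nabla\rho+\beta J(\rho)$ equals $-q_0(\rho(0))$ at $0$ and $q_1(\rho(1))$ at $1$. To state their weak form, set, for $v,w:[0,1]\to\R^3$ and $a,b\in\R^3$,
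\begin{equation}\label{eq:G}
\begin{split}
G(\phi;v,w,a,b)={}&\la v,\Delta\phi\ra-\beta\la w,\nabla\phi\ra+\nabla\phi(0)\,a-\nabla\phi(1)\,b\\
&+\phi(0)\,q_0(a)+\phi(1)\,q_1(b).
\end{split}
\end{equation}

\begin{defin}\label{def:rob}
A measurable function $\rho:[0,T]\times[0,1]\to[0,1]^3$ is a \emph{weak solution of the Robin problem} with parameters $\kappa_1,\kappa_2$ if
\begin{itemize}
\item[\bf R1.] $\rho\in L^2(0,T;\cH^1)$;
\item[\bf R2.] for all $t\in[0,T]$ and $\phi\in C^{1,2}([0,T]\times[0,1])$,
\[
\la\rho_t,\phi_t\ra-\la\mathfrak g,\phi_0\ra=\int_0^t\big[\la\rho_s,\partial_s\phi_s\ra+G\big(\phi_s;\rho_s,J(\rho_s),\rho_s(0),\rho_s(1)\big)\big]\,ds .
\]
\end{itemize}
\end{defin}

Two solutions are identified if, for every $t$, they agree a.e.\ on $[0,1]$.

\subsection{Hydrodynamic limit}

Let $\Pb$ be the law of the Markov process $(\eta_t)_{t\le T}$ with generator $N^2\cL_N$ and initial distribution $\mu_N$, and let $\E$ be the corresponding expectation. The sequence $(\mu_N)$ is \emph{associated with} $\mathfrak g$ if $\frac1N\sum_{x}\phi(\frac xN)\xi_x\to\la\mathfrak g,\phi\ra$ in $\mu_N$-probability for every $\phi\in C([0,1])$.

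\begin{thm}\label{thm:main}
Let $(\mu_N)$ be associated with $\mathfrak g$. Consider
\begin{itemize}
\item[a)] the Dirichlet problem, if $\delta<1$ and $\theta>\delta$;
\item[b)] the Robin problem with
\begin{itemize}
\item[b1)] $\kappa_1=\kappa_2=0$, if $\theta\ge\delta>1$;
\item[b2)] $\kappa_1=\tilde\beta/2$ and $\kappa_2=1$, if $\theta=\delta=1$;
\item[b3)] $\kappa_1=0$ and $\kappa_2=1$, if $\theta>\delta=1$.
\end{itemize}
\end{itemize}
In each case the problem has a unique weak solution $\rho$, and for all $\phi\in C([0,1])$ and $\gamma>0$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\Pb\Big(\sup_{t\le T}\Big|\frac1N\sum_{x\in\Lambda_N}\phi(\tfrac xN)\,\xi_x(\eta_t)-\la\rho_t,\phi\ra\Big|>\gamma\Big)=0 .
\end{equation}
\end{thm}

\begin{rem}
The main theorem of \cite{GMO} is this statement at a fixed time $t$, with the additional hypotheses $\theta\ge1$ in a) and $\tilde\beta<4/3$ in b2). The only case not listed above, $\theta=\delta<1$, is treated in Remark~\ref{rem:last}.
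\end{rem}

From now on, constants $C$ and those implicit in $O(\cdot)$ depend only on $T$, on the parameters of the model and on the test function at hand. In particular, they are uniform in $N$ and in the configuration.

\section{Dynkin's formula and the hydrodynamic equation}\label{sec:dynkin}

For $F:\Omega_N\to\R^3$, the process
\begin{equation}\label{eq:dynkin}
M_t(F)=F(\eta_t)-F(\eta_0)-\int_0^tN^2\cL_NF(\eta_s)\,ds
\end{equation}
is a martingale. Let $c(\eta,\eta')$ be the jump rates of $\cL_N$. The formula for the quadratic variation \cite[Appendix 1, Lemma 5.1]{KL} and Doob's inequality give
\begin{equation}\label{eq:doob}
\E\Big[\sup_{t\le T}|M_t(F)|^2\Big]\le4TN^2\max_\eta\sum_{\eta'}c(\eta,\eta')\,|F(\eta')-F(\eta)|^2 .
\end{equation}
This is all that we need from the theory of Markov processes.

We describe a configuration by the step functions
\[
\rho^N(u)=\xi_x,\qquad w^N(u)=J(\xi_x,\xi_{x+1}),\qquad\text{where }x=\lfloor Nu\rfloor,
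\]
and add a subscript $t$ when they are evaluated at $\eta_t$. For a polynomial $\phi$, let
\[
Y_\phi=\frac1N\sum_{x\in\Lambda_N}\phi(u_x)\,\xi_x,\qquad u_x=\frac{x-1}{N-2}.
\]
Since $|u_x-\frac xN|\le\frac1N$, we have $Y_\phi=\la\rho^N,\phi\ra+O(1/N)$. The grid is chosen so that $u_1=0$ and $u_{N-1}=1$. Thus, if $\phi(0)=\phi(1)=0$, the reservoirs do not act on $Y_\phi$, however fast they are.

\begin{lem}\label{lem:linear}
Let $G^N$ be the function \eqref{eq:G} with $\kappa_1=\frac{\tilde\beta}2N^{1-\theta}$ and $\kappa_2=N^{1-\delta}$. For every polynomial $\phi$,
\begin{gather}
N^2\cL_NY_\phi=G^N(\phi;\rho^N,w^N,\xi_1,\xi_{N-1})+O(1/N),\label{eq:drift}\\
\E\Big[\sup_{t\le T}|M_t(Y_\phi)|^2\Big]\le\frac CN+\frac C{N^\delta}\big(\phi(0)^2+\phi(1)^2\big).\label{eq:mart}
\end{gather}
\end{lem}

\begin{proof}
If $\eta(x+1)=\eta(x)\pm1$, then $J(\xi_x,\xi_{x+1})=\pm\frac12(\xi_x-\xi_{x+1})$. If $\eta(x+1)=\eta(x)$, then $J(\xi_x,\xi_{x+1})=0$. In all cases,
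\[
c_{x,x+1}\,(\xi_x-\xi_{x+1})=\xi_x-\xi_{x+1}-\tfrac\beta NJ(\xi_x,\xi_{x+1}).
\]
Put $D_x=N[\phi(u_{x+1})-\phi(u_x)]$. An exchange between $x$ and $x+1$ changes $Y_\phi$ by $N^{-2}D_x(\xi_x-\xi_{x+1})$. Summing by parts,
\[
N^2\cL_N^BY_\phi=\sum_{x=2}^{N-2}(D_x-D_{x-1})\xi_x-\frac\beta N\sum_{x=1}^{N-2}D_xJ(\xi_x,\xi_{x+1})+D_1\xi_1-D_{N-2}\xi_{N-1}.
\]
Since $D_x=\nabla\phi(\frac xN)+O(N^{-1})$ and $D_x-D_{x-1}=\frac1N\Delta\phi(\frac xN)+O(N^{-2})$, this gives the first line of \eqref{eq:G} up to $O(1/N)$. At the left end, counting the jumps into and out of the state $\alpha$,
\[
\cL^L_N\xi_1^\alpha=\sum_\pm\Big(\frac1{N^\delta}\pm\frac{\tilde\beta}{2N^\theta}\Big)\big(r_\alpha\xi_1^{\alpha\mp1}-r_{\alpha\pm1}\xi_1^\alpha\big)
=\frac{r_\alpha-\xi_1^\alpha}{N^\delta}+\frac{\tilde\beta}{2N^\theta}\,h^\alpha_r(\xi_1),
\]
because the entries of $r$ and those of $\xi_1$ add up to $1$. The same holds at the right end with $\tilde r,-\tilde\beta$ in place of $r,\tilde\beta$. Multiplying by $N\phi(0)$ and $N\phi(1)$ gives the second line of \eqref{eq:G}, and \eqref{eq:drift} follows.

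Exchanges have total rate $O(N)$ and change $Y_\phi$ by $O(N^{-2})$. Jumps at the two ends have rate $O(N^{-\delta})$ and change $Y_\phi$ by at most $2|\phi(0)|/N$ and $2|\phi(1)|/N$, respectively. So \eqref{eq:doob} gives \eqref{eq:mart}.
\end{proof}

To handle all cases together, let
\[
\cC=\begin{cases}\{\phi\in C^2([0,1]):\phi(0)=\phi(1)=0\}&\text{in case a)},\\ C^2([0,1])&\text{in case b)},\end{cases}
\]
and let $\cP$ be the set of polynomials in $\cC$ with rational coefficients. This set is countable, dense in $\cC$ for the $C^2$ norm, and dense in $L^2$.

In case a), $G^N=G$ for $\phi\in\cC$, whatever the values of $\kappa_1,\kappa_2$. In case b), the parameters of $G^N$ converge to the values listed in Theorem~\ref{thm:main}. Hence Lemma~\ref{lem:linear} and the hypothesis on $\mu_N$ show that, for every $\phi\in\cP$,
\begin{equation}\label{eq:E1}
\cE_1^N(\phi):=\sup_{t\le T}\Big|\la\rho^N_t-\mathfrak g,\phi\ra-\int_0^tG\big(\phi;\rho^N_s,w^N_s,\xi_1(\eta_s),\xi_{N-1}(\eta_s)\big)\,ds\Big|
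\end{equation}
tends to $0$ in probability.

\section{Compactness}\label{sec:compact}

Besides \eqref{eq:E1}, two kinds of errors have to be controlled. Write $\iota_\epsilon v(u)=\epsilon^{-1}\int_u^{u+\epsilon}v$, where $v$ is extended by $0$ outside $[0,1]$. By Lemma~\ref{lem:bulk}, for each $\phi\in\cP$ there is a constant $C_\phi$ such that
\[
\cE_2^N(\phi,\epsilon):=\Big(\sup_{t\le T}\Big|\int_0^t\big\la w^N_s-J(\rho^N_s,\iota_\epsilon\rho^N_s),\nabla\phi\big\ra\,ds\Big|-C_\phi\,\epsilon\Big)^+
\]
tends to $0$ in probability for every $\epsilon\in\{\frac12,\frac13,\dots\}$. In case a), by Lemma~\ref{lem:boundary}, so does
\[
\cE_3^N:=\sup_{t\le T}\Big|\int_0^t\big(r-\xi_1(\eta_s)\big)\,ds\Big|+\sup_{t\le T}\Big|\int_0^t\big(\tilde r-\xi_{N-1}(\eta_s)\big)\,ds\Big| .
\]
In case b) we set $\cE_3^N=0$.

These countably many errors are functions of the trajectory. Consider a sequence of deterministic c\`adl\`ag trajectories $\eta^N:[0,T]\to\Omega_N$, where $N$ runs through an infinite set. We call it \emph{typical} if each of the errors tends to $0$ along it.

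\begin{lem}\label{lem:select}
If $\mathcal A_N$ are events with $\limsup_N\Pb(\mathcal A_N)>0$, then there is a typical sequence with $\eta^N\in\mathcal A_N$.
\end{lem}

\begin{proof}
Enumerate the errors. For each $j$ there is an $N_j>N_{j-1}$ for which $\mathcal A_{N_j}$ is more likely than the event that one of the first $j$ errors exceeds $1/j$. Choose $\eta^{N_j}$ in the former event and outside the latter.
\end{proof}

\begin{prop}\label{prop:compact}
Every typical sequence has a subsequence along which
\begin{gather}
\sup_{t\le T}|\la\rho^N_t-\rho_t,\phi\ra|\to0\quad\text{for every }\phi\in L^2,\label{eq:conv}\\
\xi_1(\eta^N_\cdot)\to a\quad\text{and}\quad\xi_{N-1}(\eta^N_\cdot)\to b\quad\text{weakly in }L^2(0,T),\label{eq:convab}
\end{gather}
for some measurable $\rho:[0,T]\times[0,1]\to[0,1]^3$ and $a,b:[0,T]\to[0,1]^3$.
\end{prop}

\begin{proof}
For $\phi\in\cP$ the integrand in \eqref{eq:E1} is bounded uniformly in $N$. So the function $t\mapsto\la\rho^N_t-\mathfrak g,\phi\ra$ is within $\cE_1^N(\phi)$ of a $C$-Lipschitz function that vanishes at $0$. By the Arzel\`a--Ascoli theorem and a diagonal extraction, along a subsequence it converges uniformly for every $\phi\in\cP$. As $\|\rho_t^N\|\le1$, this extends to every $\phi\in L^2$, and the limits are continuous in $t$. In particular, each $\rho^N_t$ has a weak limit $\rho_t$, with values in $[0,1]^3$, and \eqref{eq:conv} holds. The entrywise $\limsup_n\iota_{1/n}\rho_t(u)$ is a jointly measurable version of $\rho$. A further extraction gives \eqref{eq:convab}, by weak compactness.
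\end{proof}

\section{Characterization of limit points}\label{sec:charac}

\begin{prop}\label{prop:charac}
The function $\rho$ of Proposition~\ref{prop:compact} is a weak solution of the problem specified in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
\emph{The integral identity.} Fix $\phi\in\cP$ and $t\le T$. For fixed $s$ and $\epsilon$, \eqref{eq:conv} shows that $\iota_\epsilon\rho^N_s\to\iota_\epsilon\rho_s$ pointwise and boundedly, hence strongly in $L^2$, while $\rho^N_s\to\rho_s$ weakly. Since $J$ is bilinear, $\la J(\rho^N_s,\iota_\epsilon\rho^N_s),\nabla\phi\ra\to\la J(\rho_s,\iota_\epsilon\rho_s),\nabla\phi\ra$. By dominated convergence and $\cE^N_2(\phi,\epsilon)\to0$,
\[
\limsup_N\Big|\int_0^t\big\la w^N_s-J(\rho_s,\iota_\epsilon\rho_s),\nabla\phi\big\ra\,ds\Big|\le C_\phi\,\epsilon .
\]
As $\epsilon\to0$ we have $\iota_\epsilon\rho_s\to\rho_s$ in $L^2$. Therefore $\int_0^t\la w^N_s,\nabla\phi\ra\,ds\to\int_0^t\la J(\rho_s),\nabla\phi\ra\,ds$. The other terms of $G$ are affine in $\rho^N_s$, $\xi_1$ and $\xi_{N-1}$, so they pass to the limit by \eqref{eq:conv} and \eqref{eq:convab}. From $\cE_1^N(\phi)\to0$ we obtain
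\begin{equation}\label{eq:limit}
\la\rho_t-\mathfrak g,\phi\ra=\int_0^tG\big(\phi;\rho_s,J(\rho_s),a_s,b_s\big)\,ds .
\end{equation}
By density, \eqref{eq:limit} holds for all $\phi\in\cC$. At $t=0$ it gives $\rho_0=\mathfrak g$.

\smallskip
\emph{The Dirichlet case.} Condition {\bf D3} is contained in \eqref{eq:limit}. Since $\cE_3^N\to0$, we have $a_s=r$ and $b_s=\tilde r$ for a.e.\ $s$. Let $\bar r(u)=(1-u)r+u\tilde r$ and $v_t=\rho_t-\bar r$. For $\phi\in\cC$ we have $\la\bar r,\Delta\phi\ra=\nabla\phi(1)\tilde r-\nabla\phi(0)r$, so \eqref{eq:limit} becomes
\[
\la v_t-v_0,\phi\ra=\int_0^t\big[\la v_s,\Delta\phi\ra+f_s(\phi)\big]\,ds,\qquad f_s(\phi)=-\beta\la J(\rho_s),\nabla\phi\ra .
\]
Here $|f_s(\phi)|\le C\|\phi\|_{\cH^1}$. Lemma~\ref{lem:energy}, with the sine basis, gives $v\in L^2(0,T;\cH_0^1)$. This is {\bf D1} and {\bf D2}.

\smallskip
\emph{The Robin case.} The derivative of $\cos(k\pi u)$ vanishes at $0$ and $1$. So, by \eqref{eq:limit}, Lemma~\ref{lem:energy} applies with the cosine basis to $v=\rho$ and
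\[
f_s(\phi)=-\beta\la J(\rho_s),\nabla\phi\ra+\phi(0)q_0(a_s)+\phi(1)q_1(b_s),
\]
which satisfies $|f_s(\phi)|\le C\|\phi\|_{\cH^1}$ by \eqref{eq:sup}. This proves {\bf R1}. In particular, $\rho_s$ is continuous on $[0,1]$ for a.e.\ $s$.

Now take $\phi_n(u)=u^n/n$, $n\ge2$, in \eqref{eq:limit}. We have $\nabla\phi_n(0)=0$ and $\nabla\phi_n(1)=1$. As $n\to\infty$, $\phi_n\to0$ uniformly, $\nabla\phi_n\to0$ in $L^2$, and the probability densities $\Delta\phi_n=(n-1)u^{n-2}$ concentrate at $1$. By dominated convergence,
\[
0=\int_0^t\big(\rho_s(1)-b_s\big)\,ds\qquad\text{for all }t\le T.
\]
Hence $b_s=\rho_s(1)$ for a.e.\ $s$. The functions $(1-u)^n/n$ give $a_s=\rho_s(0)$ in the same way.

Thus \eqref{eq:limit} is {\bf R2} for test functions that do not depend on time. The product rule for Lipschitz functions of $t$ extends it to $t^j\phi(u)$, and so to all polynomials in $(t,u)$. Finally, the Bernstein polynomials of a function in $C^{1,2}$ converge to it uniformly, together with their derivatives $\partial_t$, $\nabla$ and $\Delta$. This proves {\bf R2}.
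\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Typical sequences exist, by Lemma~\ref{lem:select} applied to the whole path space. So a weak solution $\rho$ exists, by Propositions~\ref{prop:compact} and~\ref{prop:charac}. It is unique by Proposition~\ref{prop:unique}.

Suppose that \eqref{eq:main} fails for some $\phi$ and $\gamma$. By Lemma~\ref{lem:select}, there is a typical sequence along which the supremum in \eqref{eq:main} exceeds $\gamma$. A subsequence satisfies \eqref{eq:conv}, and its limit is a weak solution, hence equal to $\rho$. This is a contradiction, because $\frac1N\sum_x\phi(\frac xN)\xi_x-\la\rho^N,\phi\ra\to0$ uniformly in the configuration.
\end{proof}

\section{Replacement lemmas and energy estimate}\label{sec:RL}

The two replacement lemmas below hold for arbitrary initial distributions $\mu_N$.

\subsection{Replacement lemma in the bulk}

Let $\cL_N^{\rm sym}$ be the bulk generator with all rates $c_{x,x+1}$ equal to $1$, and write $J_{x,y}=J(\xi_x,\xi_y)$.

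\begin{lem}\label{lem:identity}
Fix $\ell\ge1$ and let $S_x=\xi_{x+1}+\dots+\xi_{x+\ell}$. For $1\le x\le N-2-\ell$,
\begin{equation}\label{eq:identity}
\begin{split}
\cL_N^{\rm sym}J(S_x)={}&J(S_{x+1})-2J(S_x)+J(S_{x-1})\\
&+2\big[J_{x,x+\ell}+J_{x+1,x+\ell+1}-J_{x,x+1}-J_{x+\ell,x+\ell+1}\big].
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Write $S=S_x$ and $(a,b,c,d)=(\xi_x,\xi_{x+1},\xi_{x+\ell},\xi_{x+\ell+1})$. Only the exchanges across the two ends of the block change $S$. They turn it into $S+a-b$ and $S+d-c$. On the other hand, $S_{x-1}=S+a-c$ and $S_{x+1}=S+d-b$. Expanding the quadratic form,
\begin{align*}
\cL_N^{\rm sym}J(S_x)&=2J(S,a-b-c+d)+J(a-b)+J(d-c),\\
J(S_{x+1})-2J(S_x)+J(S_{x-1})&=2J(S,a-b-c+d)+J(a-c)+J(d-b).
\end{align*}
A site carries only one species, so $J(\xi_y)=0$ and $J(\xi_y-\xi_z)=-2J_{y,z}$. Subtracting the two lines gives \eqref{eq:identity}.
\end{proof}

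\begin{lem}\label{lem:bulk}
For each $\psi\in C^1([0,1])$ there is a constant $C$ such that, for every $\epsilon\in(0,\frac12]$,
\[
\Big(\sup_{t\le T}\Big|\int_0^t\big\la w^N_s-J(\rho^N_s,\iota_\epsilon\rho^N_s),\psi\big\ra\,ds\Big|-C\epsilon\Big)^+\longrightarrow0
\]
in probability as $N\to\infty$.
\end{lem}

\begin{proof}
Let $m=\lfloor\epsilon N\rfloor$, with $N$ so large that $1\le m\le N-3$. For $1\le\ell\le m$, define, with the block sums $S_x$ of length $\ell$,
\[
Q_\ell=\frac1{4N^3}\sum_{x=1}^{N-2-\ell}\psi(\tfrac xN)\,J(S_x).
\]
No constant in this proof depends on $\ell$ or $\epsilon$. As $|S_x|\le\ell$, we have $J(S_x)=O(\ell^2)$, and replacing one summand of $S_x$ by another unit vector changes $J(S_x)$ by $O(\ell)$. An exchange alters at most two of the block sums, and no block in $Q_\ell$ contains the site $1$ or the site $N-1$. Hence
\begin{equation}\label{eq:Q}
\begin{gathered}
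Q_\ell=O(\epsilon^2),\qquad\text{an exchange changes $Q_\ell$ by }O(\epsilon/N^2),\\
\text{and the reservoirs do not change $Q_\ell$.}
\end{gathered}
\end{equation}
There are fewer than $N$ bonds, and $|c_{x,x+1}-1|\le\frac\beta{2N}$. So \eqref{eq:Q} gives
\[
N^2\cL_NQ_\ell=N^2\cL_N^{\rm sym}Q_\ell+O(\epsilon).
\]

To compute the right-hand side, multiply \eqref{eq:identity} by $\frac1{4N}\psi(\frac xN)$ and sum over $x$. The first line contributes $O(\ell/N)$. This follows from one summation by parts, since $J(S_{x+1})-J(S_x)=O(\ell)$ and $\psi$ is bounded and of bounded variation. The second line gives four sums of bounded terms. In each of them, shifting the argument of $\psi$ by at most $\ell/N$ and adding the $O(\ell)$ missing terms costs $O(\ell/N)$. Therefore
\begin{equation}\label{eq:LQ}
N^2\cL_NQ_\ell=\frac1N\sum_{x\in\Lambda_N}\psi(\tfrac xN)\,\big(J_{x,x+\ell}-J_{x,x+1}\big)+O(\epsilon).
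\end{equation}

Now let $Q=\frac1m\sum_{\ell=1}^mQ_\ell$, which also satisfies \eqref{eq:Q}. If $x=\lfloor Nu\rfloor$, then $\frac1m\sum_{\ell=1}^m\xi_{x+\ell}=\iota_\epsilon\rho^N(u)+O(1/m)$. Averaging \eqref{eq:LQ} over $\ell$ and using the bilinearity of $J$,
\[
N^2\cL_NQ=\big\la J(\rho^N,\iota_\epsilon\rho^N)-w^N,\psi\big\ra+O(\epsilon+1/m).
\]
By \eqref{eq:dynkin}, the supremum in the statement is thus at most $C\epsilon+C/m+\sup_{t\le T}|M_t(Q)|$. By \eqref{eq:doob} and \eqref{eq:Q}, the last term has second moment at most $CN^2\cdot N\cdot(\epsilon/N^2)^2\le C/N$. Since $m\to\infty$, the lemma follows.
\end{proof}

\subsection{Replacement lemma at the boundary}

\begin{lem}\label{lem:boundary}
If $\delta<1$ and $\theta>\delta$, then $\sup_{t\le T}|\int_0^t(r-\xi_1(\eta_s))\,ds|\to0$ in probability. The same holds for $\tilde r-\xi_{N-1}$.
\end{lem}

\begin{proof}
For $\phi(u)=1-u$, \eqref{eq:drift} reads $N^2\cL_NY_\phi=N^{1-\delta}(r-\xi_1)+O(1+N^{1-\theta})$. Since $|Y_\phi|\le1$, \eqref{eq:dynkin} gives
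\[
\sup_{t\le T}\Big|\int_0^t\big(r-\xi_1(\eta_s)\big)\,ds\Big|\le C\big(N^{\delta-1}+N^{\delta-\theta}\big)+N^{\delta-1}\sup_{t\le T}|M_t(Y_\phi)| .
\]
By \eqref{eq:mart}, the last term has second moment $O(N^{2\delta-3}+N^{\delta-2})$. All four exponents are negative. For the right end, take $\phi(u)=u$.
\end{proof}

\begin{rem}\label{rem:last}
Suppose that $\theta=\delta<1$, and define $q_0,q_1$ with $\kappa_1=\tilde\beta/2$ and $\kappa_2=1$. For $\phi(u)=1-u$, \eqref{eq:drift} now reads $N^2\cL_NY_\phi=N^{1-\delta}q_0(\xi_1)+O(1)$. So the lemma holds with $q_0(\xi_1)$ and $q_1(\xi_{N-1})$ as integrands. Proceed as in case a), with these integrands in $\cE^N_3$. The limits $a_s,b_s$ are then probability vectors with $q_0(a_s)=q_1(b_s)=0$ for a.e.\ $s$. These equations characterize the stationary laws of the irreducible three-state chains generated by $N^\delta\cL_N^L$ and $N^\delta\cL^R_N$. Hence the conclusion of case a) holds, with these two laws as Dirichlet data in place of $r$ and $\tilde r$.
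\end{rem}

\subsection{Energy estimate}

We use two orthonormal bases $(e_k)$ of $L^2$, each paired with a closed subspace $V$ of $\cH^1$. The \emph{sine basis} is $e_k(u)=\sqrt2\sin(k\pi u)$, $k\ge1$, with $V=\cH^1_0$. The \emph{cosine basis} is $e_0=1$ and $e_k(u)=\sqrt2\cos(k\pi u)$, $k\ge1$, with $V=\cH^1$.

\begin{lem}\label{lem:energy}
Fix one of the two bases. Let $v:[0,T]\times[0,1]\to\R^3$ be bounded and measurable. For a.e.\ $s$, let $f_s:\cH^1\to\R^3$ be a linear map such that $f_s(\phi)$ is measurable in $s$ and $|f_s(\phi)|\le K_s\|\phi\|_{\cH^1}$, where $K\in L^2(0,T)$. Suppose that, for all $k$ and all $t\le T$,
\begin{equation}\label{eq:modes}
\la v_t-v_0,e_k\ra=\int_0^t\big[\la v_s,\Delta e_k\ra+f_s(e_k)\big]\,ds .
\end{equation}
Then $v\in L^2(0,T;V)$ and, for all $t\le T$,
\begin{equation}\label{eq:energy}
\|v_t\|^2+\int_0^t\|v_s\|_{\cH^1}^2\,ds\le\|v_0\|^2+\int_0^t\big(2\|v_s\|^2+3K_s^2\big)\,ds .
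\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_k=1+k^2\pi^2$ and $c_k(t)=\la v_t,e_k\ra$. By \eqref{eq:modes}, $c_k$ is absolutely continuous and $c_k'=(1-\lambda_k)c_k+f_t(e_k)$. By Young's inequality,
\begin{equation}\label{eq:ode}
\frac d{dt}|c_k|^2+\lambda_k|c_k|^2\le2|c_k|^2+\frac{|f_t(e_k)|^2}{\lambda_k}.
\end{equation}
The functions $e_k/\sqrt{\lambda_k}$ belong to $V$ and are orthonormal in $\cH^1$. This has two consequences. First, $\sum_k|f_t(e_k)|^2/\lambda_k\le3K_t^2$, by Bessel's inequality for each of the three entries of $f_t$. Second, whenever $\sum_k\lambda_k|c_k(t)|^2$ is finite, the series $\sum_kc_k(t)e_k$ converges in $V$, so that $v_t\in V$ and $\|v_t\|_{\cH^1}^2=\sum_k\lambda_k|c_k(t)|^2$.

Integrate \eqref{eq:ode} over $[0,t]$ and sum over $k$. The right-hand side is at most that of \eqref{eq:energy}, which is finite. So $\sum_k\lambda_k|c_k|^2$ is integrable on $[0,T]$, and both claims follow.
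\end{proof}

\appendix

\section{Uniqueness of weak solutions}\label{sec:unique}

\begin{prop}\label{prop:unique}
The Dirichlet problem has at most one weak solution. So does the Robin problem, for arbitrary $\kappa_1,\kappa_2\in\R$.
\end{prop}

\begin{proof}
Let $\rho,\hat\rho$ be two weak solutions and $v=\rho-\hat\rho$. Then $v\in L^2(0,T;\cH^1)$ and $v_0=0$. Set
\begin{align*}
f_s(\phi)={}&-\beta\la J(\rho_s)-J(\hat\rho_s),\nabla\phi\ra\\
&+\phi(0)\big[q_0(\rho_s(0))-q_0(\hat\rho_s(0))\big]+\phi(1)\big[q_1(\rho_s(1))-q_1(\hat\rho_s(1))\big],
\end{align*}
where the second line is omitted in the Dirichlet case. The maps $J,q_0,q_1$ are Lipschitz on $[0,1]^3$. With \eqref{eq:sup}, this gives $|f_s(\phi)|\le K_s\|\phi\|_{\cH^1}$ for a.e.\ $s$, where $K_s=C\|v_s\|_\infty$.

In the Robin case, {\bf R2} gives \eqref{eq:modes} for the cosine basis. In the Dirichlet case, {\bf D1} and {\bf D3} give
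\[
\la v_t,\phi\ra=\int_0^t\big[-\la\nabla v_s,\nabla\phi\ra+f_s(\phi)\big]\,ds
\]
for $\phi\in C_c^2(0,1)$, and by density for all $\phi\in\cH^1_0$. By {\bf D2}, $v_s$ vanishes at $0$ and $1$ for a.e.\ $s$, so $-\la\nabla v_s,\nabla e_k\ra=\la v_s,\Delta e_k\ra$. Hence \eqref{eq:modes} holds for the sine basis.

In both cases Lemma~\ref{lem:energy} applies. By \eqref{eq:sup} and Young's inequality, $3K_s^2\le\|v_s\|_{\cH^1}^2+C\|v_s\|^2$. Inserting this in \eqref{eq:energy} and cancelling the finite term $\int_0^t\|v_s\|^2_{\cH^1}ds$, we obtain
\[
\|v_t\|^2\le C\int_0^t\|v_s\|^2\,ds\qquad\text{for all }t\le T.
\]
By Gronwall's inequality, $v_t=0$ for all $t\le T$.
\end{proof}

\end{document}
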